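\documentclass[fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1}\ {\em (#2)}\ }

\begin{document}

\title{Invasion by rare mutants in a mean-field Fisher-Wright system:\\ a short proof via reproductive value}
\author{Claude}
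\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ Fisher-Wright diffusions with uniform migration, selection, and mutation at rate $m/N$ towards a fitter type which is initially absent. Dawson and Greven showed that this type first forms a droplet of colonised sites whose mass grows like $\CW^\ast e^{\alpha t}$. At times $\alpha^{-1}\log N+t$ it takes over along a randomly shifted McKean-Vlasov entrance law, whose growth constant ${}^\ast\CW$ has the law of $\CW^\ast$.

We give a short proof of this theorem which runs forward in time. We measure the distance between two coupled systems with a concave function, the reproductive value of a site. A single differential inequality then shows that only the difference in total reproductive value can grow at rate $\alpha$. This inequality yields existence and uniqueness of the entrance law, and an approximation which holds from the droplet phase through fixation, with a polynomial rate in $N$. The droplet limit is obtained from a time change and a maximum principle. All limits are realised on one probability space, on which ${}^\ast\CW=\CW^\ast$ almost surely.
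\end{abstract}

\noindent{\bf Keywords:} Interacting Fisher-Wright diffusions, rare mutation, selection, McKean-Vlasov entrance law, droplet formation, reproductive value, coupling.

\tableofcontents

\section{The model and the results}

\subsection{Background and motivation}

A favourable mutant in a subdivided population has to survive genetic drift in its own colony, and then has to colonise others. Dawson and Greven \cite{DG11} (see also the monograph \cite{DG14}) described this invasion for a large number $N$ of colonies. The outcome is decided by random events at times of order one, but becomes visible only after a time $\alpha^{-1}\log N$. The difficulty is to connect these two time windows. Errors grow in between, and the usual Gronwall argument bounds their growth rate by the selection coefficient $s$, which is strictly larger than $\alpha$.

The proof in \cite{DG11} works backwards in time, with a spatial dual particle system. It uses limit theory for Crump-Mode-Jagers processes, several multicolour couplings to control collisions, a nonlinear evolution equation for the dual, and higher order expansions of moments.

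The purpose of this paper is to replace all of this by a coupling in forward time. We give a site with mutant frequency $x$ the weight $h(x)$, where $h$ is the principal eigenfunction of the dynamics linearised at the mutant-free state. This is Fisher's \emph{reproductive value}. The discounted total weight is nearly a martingale, which produces the random growth constant. Moreover, since $h$ is concave, the distance $\sum_i|h(x_i)-h(y_i)|$ between two systems driven by the same noise grows at most at rate $\alpha-c$, where $c$ is the migration rate, apart from a source term proportional to $|\sum_i h(x_i)-\sum_i h(y_i)|$. So it is enough to match one number, and collisions never have to be counted.

Several ingredients come from earlier work. The birth and death chain defining $\alpha$, and both limit objects, are those of \cite{DG11}. Random time shifts of a deterministic curve are established by Barbour, Hamza, Kaspi and Klebaner \cite{BHKK} for finite-dimensional population processes, where the Perron eigenvector plays the role of $h$, and by Barbour and Reinert \cite{BR} for epidemics. Contraction in an $L^1$-norm weighted by an eigenfunction is familiar for linear growth equations \cite{MMP}, and concave distance functions are a standard device in coupling \cite{E}. The comparison with independent copies is the one in \cite{Sz}. The droplet is a virgin island model in the sense of Hutzenthaler \cite{H09}. Convergence to such models on bounded time intervals is proved in \cite{H12} and, in a setting which includes ours, by Hutzenthaler and Pieper \cite{HP}, by decomposing the population according to the number of migration steps. We prove the droplet limit directly, with a time change in the spirit of Sellke \cite{Se}.

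No result of the papers just mentioned is used below. We rely on textbook stochastic calculus and on the Pitman-Yor excursion measure, which is needed to state the theorem.

\subsection{The model and key functionals}

Fix the rates $c,d,m,s>0$ of migration, resampling, mutation and selection, and put
\[
b(x)=sx(1-x)-cx,\qquad \sigma(x)=\sqrt{d\,x(1-x)},\qquad G=b\,\partial_x+\tfrac12\sigma^2\partial_x^2 .
\]
A \emph{site with input $\theta$} is a continuous $[0,1]$-valued process satisfying
\begin{equation}\label{site}
\dd x=(b(x)+\theta_t)\dd t+\sigma(x)\dd B ,
\end{equation}
where $B$ is a Brownian motion and $\theta\ge0$ is bounded and progressively measurable. The $N$-site system consists of the frequencies $x_i=x_i^N$ of the fitter type. They are sites driven by independent Brownian motions $B_1,\dots,B_N$, with
\begin{equation}\label{model}
x_i(0)=0,\qquad \theta_i=c\bar x+\frac mN(1-x_i),\qquad \bar x=\frac{\wh x}{N},\qquad \wh x=\sum_{i=1}^Nx_i .
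\end{equation}
This system has a unique strong solution \cite{SS}. We set $x_i(t)=0$ for $t<0$.

Let $a_1,\dots,a_N$ be i.i.d.\ uniform labels in $[0,1]$, independent of the system. The \emph{empirical measure}, the \emph{droplet} and the \emph{Palm distribution} are
\[
\Xi_N(t)=\frac1N\sum_i\delta_{x_i(t)},\qquad
\gimel^N_t=\sum_i x_i(t)\delta_{a_i},\qquad
\wh\mu^N_t(\mathrm{d}x)=\frac{x\,P(x_1(t)\in \mathrm{d}x)}{E[x_1(t)]}.
\]
We write $\la\mu,\phi\ra=\int\phi\dd\mu$, and $\|\cdot\|$ for the total variation norm. Constants $C$ depend only on $c,d,m,s$ and on displayed subscripts.

To define the growth rate, let $\zeta$ be the birth and death chain on $\{0,1,2,\dots\}$ with the jumps
\[
k\to k+1\ \text{ at rate } sk,\qquad k\to k-1\ \text{ at rate } ck+\tfrac d2k(k-1).
\]
We write $E_k$ when $\zeta_0=k$. Then $\alpha$ and the \emph{emergence time} $T_N$ are given by
\begin{equation}\label{alpha}
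F(\alpha)=1,\quad\text{where } F(\lambda)=c\int_0^\infty e^{-\lambda t}E_1[\zeta_t]\dd t,\qquad T_N=\alpha^{-1}\log N .
\end{equation}
Lemma \ref{L.dual} shows that $\alpha$ is well defined and that $0<\alpha<s$.

\begin{remark}
This is the Malthusian parameter of \cite{DG11}. There it is defined with the chain restarted at $1$ whenever it reaches $0$, counting only states $k\ge2$. Split $F=F_1+F_2$ according to $\zeta_t=1$ or $\zeta_t\ge2$. Since $F_1$ is the Laplace transform of the absorption time, that definition reads $F_2/(1-F_1)=1$, which is (\ref{alpha}).
\end{remark}

\subsection{Statement of results}

We introduce the two limit dynamics and then state the theorem which links them.

\subsubsection{The McKean-Vlasov dynamics and its entrance law}

A solution of the \emph{McKean-Vlasov equation} on $[r,\infty)$ is the family $(\CL_t)$ of marginal laws of a site $y$ with input $c\rho(t)$, where $\rho(t)=E[y(t)]$ is the \emph{mean curve}. Every initial law gives a unique solution. (This is classical, and also follows from Lemma \ref{L.two} by Picard iteration on $\rho$.) An \emph{entrance law} is a family $(\CL_t)_{t\in\R}$ which is a solution on every half-line $[r,\infty)$ and tends to $\delta_0$ as $t\to-\infty$.

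\begin{proposition}[The entrance law]\label{P.ent}
\leavevmode

(a) There is exactly one entrance law $\CL^\ast$ whose mean curve satisfies $e^{-\alpha t}\rho^\ast(t)\to1$ as $t\to-\infty$. Every entrance law other than the constant $\delta_0$ is a time shift of $\CL^\ast$.

(b) We have $\CL^\ast_t((0,1))=1$ for all $t$, and $\rho^\ast$ is strictly increasing. Every solution with positive mean, in particular $\CL^\ast$, tends to $\delta_1$ as $t\to\infty$.

(c) There is a site $(y^\ast(t))_{t\in\R}$ with input $c\rho^\ast$ and $y^\ast(t)\to0$ in probability as $t\to-\infty$. Its law is unique, and its marginals are $\CL^\ast_t$.
\end{proposition}

\subsubsection{The limiting droplet dynamics}

Let $P^\ve$ be the law of a site with input $0$ started at $\ve$. For this diffusion $0$ is an exit boundary. Let $S$ be its scale function with $S(0)=0$ and $S'(0)=1$. We use the \emph{excursion measure} $\Q$ of Pitman and Yor \cite[Section 3]{PY}. It is a $\sigma$-finite measure on continuous paths $w:\R\to[0,1]$ which are positive exactly on a nonempty bounded interval with left endpoint $0$. If $H_\ve$ denotes the hitting time of $\ve\in(0,1)$, then
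\begin{equation}\label{PY}
\Q\big(H_\ve<\infty,\ (w(H_\ve+t))_{t\ge0}\in\cdot\,\big)=P^\ve(\cdot)/S(\ve).
\end{equation}
Let $\CN$ be a Poisson measure on $[0,\infty)\times[0,1]\times[0,\infty)\times\{\text{paths}\}$ with intensity $\mathrm{d}r\dd a\dd u\,\Q(\mathrm{d}w)$. The \emph{droplet process} is the adapted solution of
\begin{equation}\label{drop}
\gimel_t=\int 1_{\{u<m+cZ_r\}}\,w(t-r)\,\delta_a\ \CN(\mathrm{d}r,\mathrm{d}a,\mathrm{d}u,\mathrm{d}w),\qquad Z_t=\gimel_t([0,1]).
\end{equation}
Existence, uniqueness and continuity are checked in Subsection \ref{ss.drop}. Finally we define on $(0,1]$ the measures
\[
\nu(\mathrm{d}x)=c\int_0^\infty e^{-\alpha r}\,\Q(w(r)\in \mathrm{d}x)\dd r,\qquad \wh\nu(\mathrm{d}x)=x\,\nu(\mathrm{d}x).
\]

\subsubsection{Droplet formation, emergence and fixation}

The following is the theorem of Dawson and Greven, with convergence in law of the droplet and of the empirical measure strengthened to convergence in probability.

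\begin{theorem}[Invasion by rare mutants]\label{T}
The $N$-site systems, the droplet process and a random variable $\CW$ can be constructed on one probability space so that the following holds.

{\bf (a)} (Droplet formation) The process $\gimel$ is continuous in total variation, and for every $T$
\[
\sup_{t\le T}\|\gimel^N_t-\gimel_t\|\longrightarrow0\quad\text{in probability as }N\to\infty.
\]

{\bf (b)} (Droplet growth) The limit $\CW^\ast=\lim_{t\to\infty}e^{-\alpha t}Z_t$ exists in $L^1$ and equals $\CW$. We have $\CW>0$ a.s.\ and $0<\mathrm{Var}(\CW)<\infty$.

{\bf (c)} (Intermediate times) If $t_N\to\infty$ and $T_N-t_N\to\infty$, then $e^{-\alpha t_N}\wh x(t_N)\to\CW$ in $L^1$. Moreover $\wh\mu^N_{t_N}\Rightarrow\wh\nu$, and $\wh\nu((0,1))=1$.

{\bf (d)} (From emergence to fixation) Put $\CL_t=\CL^\ast_{t+\alpha^{-1}\log\CW}$. Then
\[
\Xi_N(T_N+t)\longrightarrow\CL_t\quad\text{in probability, locally uniformly in }t\in\R .
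\]
The mean of $\CL_t$ has positive variance for every $t$. The entrance value
\[
{}^\ast\CW=\lim_{t\to-\infty}e^{\alpha|t|}\int x\,\CL_t(\mathrm{d}x)
\]
exists, and ${}^\ast\CW=\CW^\ast$ a.s.

{\bf (e)} (Emergence time) Both $\bar x(T_N+t_N)$ and $x_1(T_N+t_N)$ tend in probability to $0$ if $t_N\to-\infty$, and to $1$ if $t_N\to\infty$.

{\bf (f)} (Tagged sites) For fixed $n$, the process $(x_i(T_N+\cdot))_{i\le n}$ converges in law in $C(\R,[0,1]^n)$ to $(y_i^\ast(\cdot+\alpha^{-1}\log\CW))_{i\le n}$. Here the $y_i^\ast$ are independent copies of $y^\ast$, independent of $\CW$.
\end{theorem}

Part (a) implies convergence in the weak atomic topology of \cite{EK}, which is the form stated in \cite{DG11}. Indeed, the Ethier-Kurtz distance of $\mu$ and $\mu'$ is at most $(1+\|\mu\|+\|\mu'\|)\|\mu-\mu'\|$. We do not discuss the auxiliary results of \cite{DG11} on nonempty initial droplets, or its formulas for moments of $\CW$ in terms of the dual.

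Parts (b)--(e) are read off from (a) and one estimate, which covers all time regimes at once.

\begin{proposition}[Uniform approximation]\label{P.unif}
Let $\gamma=\frac13\min(c,\alpha/2)$. There are functionals $W_N>0$ of the $N$-site systems, bounded in $L^2$, such that for all $N$, all $t\ge0$ and all $1$-Lipschitz functions $\phi$,
\begin{equation}\label{unif}
E\Big|\la\Xi_N(t),\phi\ra-\la\CL^\ast_{t-T_N+\alpha^{-1}\log W_N},\phi\ra\Big|\le C\,\frac{e^{\alpha t}}N\,e^{-\gamma(t\wedge T_N)} .
\end{equation}
\end{proposition}

At times $T_N+O(1)$ the error is thus $O(N^{-\gamma/\alpha})$.

\section{Reproductive value}\label{s.rv}

We first construct the function $h$, and then derive the coupling inequalities on which the proofs rest.

\subsection{The function $h$}

Put $e_k(x)=1-(1-x)^k$ and $\phi^k_t(x)=E_k[e_{\zeta_t}(x)]$.

\begin{lemma}[One-site duality]\label{L.dual}
\leavevmode

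(a) We have $\sup_tE_k[\zeta_t^p]<\infty$ for all $k,p$, and $F(0)<\infty$. Equation (\ref{alpha}) has a unique solution, and it lies in $(0,s)$.

(b) We have $\partial_t\phi_t^k=G\phi_t^k$, $\phi^k_t(0)=0$ and $(\phi^k_t)'(0)=E_k[\zeta_t]$. The first two derivatives of $\phi^k_t$ in $x$ are bounded by $C_k$. For a site with input $\theta$ and $r\le t$,
\begin{equation}\label{dual}
E[e_k(x(t))]=E[\phi^k_{t-r}(x(r))]+\int_r^tE\big[\theta_u\,(\phi^k_{t-u})'(x(u))\big]\dd u .
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $\CA$ be the generator of $\zeta$. The quadratic death rate gives $\CA k^p\le C_p-k^p$, which bounds the moments. It also gives $\CA k\le -k+C1_{\{1\le k\le k_0\}}$ for some $k_0$. The states $k\ge1$ are transient, so Dynkin's formula yields $F(0)<\infty$. In particular $\zeta$ is absorbed at $0$.

Now $F(0)$ is the expected number of jumps caused by the rate $ck$. The last jump is of this kind, and with positive probability so is an earlier one. Hence $F(0)>1$. Since $\CA k=(s-c)k-\frac d2k(k-1)$, we have $E_1[\zeta_t]<e^{(s-c)t}$ for $t>0$, and so $F(s)<1$. Finally $F$ is continuous and strictly decreasing.

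(b) A direct calculation gives
\[
Ge_k=sk(e_{k+1}-e_k)+\big(ck+\tfrac d2k(k-1)\big)(e_{k-1}-e_k).
\]
The right side is $\CA$ acting on the index $k$. By (a) we may differentiate under $E_k$, which gives the properties of $\phi^k_t$. It\^o's formula for $\phi^k_{t-u}(x(u))$ gives (\ref{dual}).
\end{proof}

The \emph{reproductive value} is
\[
h=c\int_0^\infty e^{-\alpha t}\phi^1_t\dd t=\sum_{k\ge1}\pi_ke_k,\qquad \pi_k=c\int_0^\infty e^{-\alpha t}P_1(\zeta_t=k)\dd t>0 .
\]
The sequence $(\pi_k)$ has all moments, so $h$ is smooth on $[0,1]$. It is concave, and $h'(0)=F(\alpha)=1$. Therefore
\begin{equation}\label{hbounds}
h(0)=0,\qquad \pi_1\le h'\le1,\qquad h''\le0,\qquad 1-h'(x)\le Cx .
\end{equation}
Integration by parts in $t$ gives $Gh=\alpha h-cx$. Thus a site with input $\theta$ satisfies
\begin{equation}\label{ito}
\dd h(x)=\big(\alpha h(x)-cx+h'(x)\theta\big)\dd t+h'(x)\sigma(x)\dd B .
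\end{equation}

\subsection{The coupling inequalities}

\begin{lemma}[Two sites with the same noise]\label{L.two}
Let $x,y$ be sites with inputs $\theta,\vartheta$, driven by the same Brownian motion, and let $\Delta=h(x)-h(y)$.

(a) The process $\Delta^+$ is the sum of a martingale and an absolutely continuous process, whose derivative (the drift) is at most
\[
\alpha\Delta^+-c(x-y)^++(\theta-\vartheta)^+ .
\]
By symmetry, the drift of $|\Delta|$ is at most $\alpha|\Delta|-c|x-y|+|\theta-\vartheta|$.

(b) Almost surely, $\theta_t1_{\{x(t)=0\}}=(c-\theta_t)1_{\{x(t)=1\}}=0$ for almost all $t$.
\end{lemma}

\begin{proof}
We use the following standard fact \cite[Lemma IX.3.3]{RY}: a continuous semimartingale $X$ with $\mathrm{d}\la X\ra\le C|X|\dd t$ has no local time at $0$. For such $X$, Tanaka's formula reads $\mathrm{d}X^+=1_{\{X>0\}}\dd X$.

This applies to $\Delta$, because $h'\sigma$ is H\"older continuous of order $\frac12$ and $h'\ge\pi_1$. On $\{x>y\}$ concavity gives
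\[
h'(x)\theta-h'(y)\vartheta\le h'(x)(\theta-\vartheta)\le(\theta-\vartheta)^+ ,
\]
so (a) follows from (\ref{ito}). The fact also applies to the nonnegative processes $x$ and $1-x$. It gives $1_{\{x=0\}}\dd x=1_{\{x=1\}}\dd x=0$, which is (b).
\end{proof}

With Gronwall's lemma, (a) contains the comparison principle: ordered initial values and ordered inputs give ordered paths.

In a mean-field system, migration removes the amount $c|x-y|$ from the distance at each site, and returns only $c$ times the difference of the means. Part (a) of the next lemma quantifies the gain.

\begin{lemma}[Reduction to one number]\label{L.red}
\leavevmode

(a) For random variables $X,Y$ in $[0,1]$ and $\Delta=h(X)-h(Y)$,
\[
|E[X-Y]|-E|X-Y|\le|E\Delta|-E|\Delta| .
\]
(b) Let $D$ be absolutely continuous on $[r,\infty)$, with $D'\le c(g-D)+f$, where $0\le g\le D$ and $f\ge0$. Then for $r\le r'\le t$,
\[
D(t)\le e^{-c(r'-r)}D(r)+\sup_{[r,r']}g+\int_r^\infty f .
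\]
\end{lemma}

\begin{proof}
(a) Both $h(x)$ and $x-h(x)$ are nondecreasing, so $|X-Y-\Delta|=|X-Y|-|\Delta|$. Now use $|E[X-Y]|\le|E\Delta|+E|X-Y-\Delta|$.

(b) Integrate the linear inequality on $[r,r']$, and use $D'\le f$ on $[r',t]$.
\end{proof}

\subsection{Consequences for excursions}

Put $I_w(t)=\int_{-\infty}^tw(r)\dd r$ and $p_k(r)=ce^{-\alpha r}E_k[\zeta_r]$. Note that $p_1$ is a strictly positive probability density on $(0,\infty)$.

\begin{lemma}[Excursion means]\label{L.exc}
We have $\Q[w(r)]\le C$, $\Q[I_w(\infty)]<\infty$ and $\la\nu,e_k\ra=\int_0^\infty p_k$. The measure $\wh\nu$ is a probability measure on $(0,1)$.
\end{lemma}

\begin{proof}
By (\ref{PY}) and (\ref{dual}),
\[
\Q\big[e_k(w(H_\ve+r));H_\ve<\infty\big]=\phi^k_r(\ve)/S(\ve)\longrightarrow E_k[\zeta_r]\quad\text{as }\ve\to0,
\]
and $H_\ve(w)\to0$ for every excursion. Fatou's lemma gives $\Q[w(r)]\le E_1[\zeta_r]$, and with it the first two claims. For the third, multiply by $ce^{-\alpha r}$ and integrate over $r$. Dominated convergence applies, with the bound $ckI_w(\infty)$ on the left and $\phi_r^k(\ve)\le\ve E_k[\zeta_r]$ on the right. The case $k=1$ shows that $\wh\nu$ has mass one. It has no atom at $1$, by Lemma \ref{L.two}(b).
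\end{proof}

\section{Proof of results}

Subsection \ref{ss.ent} applies the coupling inequalities to two McKean-Vlasov solutions. Subsection \ref{ss.unif} applies them in the same way to the $N$-site system and $N$ independent copies of a McKean-Vlasov solution. Subsection \ref{ss.drop} treats bounded times, and Subsection \ref{ss.end} combines the results.

\subsection{The entrance law: Proof of Proposition \ref{P.ent}}\label{ss.ent}

We use the distance $d_h(\mu,\mu')=\inf E|h(X)-h(Y)|$, where the infimum is over all couplings of $\mu$ and $\mu'$. By (\ref{hbounds}) it is equivalent to the Wasserstein distance, and hence complete.

\step{1}{Amplitude}
For a solution $\CL$ put $a(t)=e^{-\alpha t}\la\CL_t,h\ra$. By (\ref{ito}), $a'=-ce^{-\alpha t}\rho(t)\la\CL_t,1-h'\ra$. Hence $-Ce^{\alpha t}a^2\le a'\le0$, and for $r\le t$
\begin{equation}\label{amp}
0\le a(r)-a(t)\le Ca(r)^2e^{\alpha t},\qquad \frac1{a(r)}\ge\frac1{a(t)}-Ce^{\alpha t}\quad\text{if }a(t)>0.
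\end{equation}
For an entrance law other than $\delta_0$ we can choose $t$ with $0<\la\CL_t,h\ra<1/C$. The last lower bound is then positive. So the \emph{amplitude} $A=\lim_{r\to-\infty}a(r)$ exists in $(0,\infty)$.

\step{2}{Stability, uniqueness and existence}
Take two solutions $\CL,\wt\CL$ on $[r,\infty)$, and realise them by sites $y,\wt y$ with the same Brownian motion. Put $\Delta=h(y)-h(\wt y)$, $D=e^{-\alpha t}E|\Delta|$ and $g=|a-\wt a|\le D$. The inputs differ by $cE[y-\wt y]$, so Lemmas \ref{L.two}(a) and \ref{L.red}(a) give
\[
D'\le c(g-D).
\]
In particular $D'\le0$, so the flow is Lipschitz for $d_h$. Lemma \ref{L.two}(a) also gives $\frac{\mathrm{d}}{\mathrm{d}t}E\Delta^+\le\alpha E\Delta^+$, so the flow preserves stochastic order.

Now let $r<0$ and $a(r),\wt a(r)\le K$. Lemma \ref{L.red}(b) with $r'=r/2$, together with (\ref{amp}), yields
\begin{equation}\label{stab}
e^{-\alpha t}d_h(\CL_t,\wt\CL_t)\le|a(r)-\wt a(r)|+2Ke^{cr/2}+CK^2e^{\alpha r/2},\qquad t\ge r/2 .
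\end{equation}
Letting $r\to-\infty$, we see that an entrance law is determined by its amplitude.

For existence, fix $A>0$ and start a solution at time $-n$ from the point mass at $h^{-1}(Ae^{-\alpha n})$, for large $n$. By (\ref{amp}), and (\ref{stab}) with $r=-n$, these solutions form a Cauchy sequence at each time. Since the flow is Lipschitz, the limit $\CL^A$ is a solution on $\R$. We put $\CL^0\equiv\delta_0$. From (\ref{amp}) and (\ref{stab}) we get
\begin{equation}\label{LA}
0\le A-e^{-\alpha t}\la\CL^A_t,h\ra\le CA^2e^{\alpha t},\qquad d_h(\CL^A_t,\CL^{A'}_t)\le e^{\alpha t}|A-A'| .
\end{equation}
So $\CL^A$ is the entrance law of amplitude $A$. By uniqueness, $\CL^A_{t+u}=\CL^{Ae^{\alpha u}}_t$. By construction $\CL^A_t$ is stochastically increasing in $A$, and hence also in $t$.

\step{3}{Shape at $-\infty$}
Let $\rho$ be the mean curve of $\CL^1$. By (\ref{LA}), $\wt\rho(t)=e^{-\alpha t}\rho(t)$ is bounded. Let $r\to-\infty$ in (\ref{dual}), and use $(\phi^k_u)'(x)=E_k[\zeta_u]+O(x)$. This gives
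\begin{equation}\label{ren}
e^{-\alpha t}\la\CL^1_t,e_k\ra=\int_0^\infty\wt\rho(t-u)p_k(u)\dd u+O(e^{\alpha t}).
\end{equation}
We now borrow a classical argument from renewal theory \cite[Section XI.2]{F}. Let $\ell$ be either the upper or the lower limit of $\wt\rho$ at $-\infty$, attained along $t_n\to-\infty$. For $k=1$, (\ref{ren}) says that
\[
\int_0^\infty(\wt\rho(t_n-u)-\ell)\,p_1(u)\dd u\longrightarrow0 .
\]
Either the positive or the negative part of $\wt\rho(t_n-u)-\ell$ tends to $0$ uniformly in $u\ge0$. Since $p_1>0$, it follows that $\wt\rho(t_n-\cdot)\to\ell$ locally in measure. Hence, by (\ref{ren}) and Lemma \ref{L.exc}, $e^{-\alpha t_n}\la\CL^1_{t_n},e_k\ra\to\ell\la\nu,e_k\ra$ for every $k$.

Sum this with the weights $\pi_k$, using $e_k(x)\le kx$ for domination. We obtain $1=\ell\kappa$, where $\kappa=\la\nu,h\ra$. So the upper and lower limits agree, and $\CL^\ast=\CL^\kappa$ has the normalisation required in (a). This proves (a). We have also shown that
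\begin{equation}\label{shape}
\lim_{t\to-\infty}e^{-\alpha t}\la\CL^\ast_t,\phi\ra=\la\nu,\phi\ra\quad\text{for polynomials }\phi\text{ with }\phi(0)=0 .
\end{equation}

\step{4}{Parts (b) and (c)}
For any solution put $q(t)=\la\CL_t,x(1-x)\ra$. It\^o's formula gives
\[
\rho'=sq\le s\rho(1-\rho),\qquad q'\ge2c\rho(1-\rho)-(2c+s+d)q .
\]
The first relation shows that $\rho$ is nondecreasing and that $q$ is integrable at $+\infty$. By the second, so is $\rho(1-\rho)$. Hence $\rho\to1$ unless $\rho\equiv0$.

The first relation also gives $0<\rho^\ast<1$. So $\CL^\ast_t(\{0,1\})=0$ for almost all $t$, by Lemma \ref{L.two}(b). This extends to all $t$, because $\CL^\ast_t(\{0\})$ and $\CL^\ast_t(\{1\})$ are monotone in $t$. Thus $q>0$ for $\CL^\ast$, and (b) follows.

The process $y^\ast$ with marginals $\CL^\ast_t$ exists by Kolmogorov's extension theorem. Let $y$ be any site as in (c). By (\ref{dual}), $E[y(t)]\le C\int_{-\infty}^t\rho^\ast\le Ce^{\alpha t}$. Drive copies of $y$ and $y^\ast$ with the same noise from time $r$ on. Their inputs agree, so Lemma \ref{L.two}(a) gives $E|\Delta_t|\le Ce^{\alpha r}e^{(\alpha-c)(t-r)}$. This vanishes as $r\to-\infty$. So the marginals agree, and by the Markov property the laws agree. \qed

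\subsection{Emergence and fixation: Proof of Proposition \ref{P.unif}}\label{ss.unif}

\step{1}{The growth constant of the finite system}
Put $V_t=e^{-\alpha t}\sum_ih(x_i(t))$. Summing (\ref{ito}) over $i$ gives
\[
U_t:=V_t+\int_0^te^{-\alpha u}\mathcal{E}_u\dd u=\frac m\alpha(1-e^{-\alpha t})+M_t ,
\]
where $M$ is a martingale and
\[
\mathcal{E}=c\bar x\sum_i(1-h'(x_i))+\frac mN\sum_i\big(1-(1-x_i)h'(x_i)\big).
\]
By (\ref{hbounds}) we have $0\le\mathcal{E}\le C(\wh x^2+\wh x)/N$ and $\wh x\le e^{\alpha t}V_t/\pi_1$. In particular $0\le V\le U$. With $C_0=d/(2\alpha\pi_1)$,
\begin{equation}\label{qv}
\mathrm{d}\la M\ra_t\le d\,e^{-2\alpha t}\,\wh x(t)\dd t\le2\alpha C_0e^{-\alpha t}U_t\dd t .
\end{equation}
Since $E[U_t]\le m/\alpha$, the martingale is bounded in $L^2$, and $E[(U_\infty-U_t)^2]\le Ce^{-\alpha t}$. Define $W_N=U_\infty/\kappa$. Using $E[V_t^2]\le E[U_t^2]\le C$ to bound $E[\mathcal{E}_u]$, we obtain
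\begin{equation}\label{VW}
E[V_t^2]+E[W_N^2]\le C,\qquad E|V_t-\kappa W_N|\le C\big(e^{-\alpha t/2}+e^{\alpha t}/N\big).
\end{equation}

For $\lambda>0$ put $\lambda_t=(\lambda^{-1}+C_0e^{-\alpha t})^{-1}$, so that $\lambda_t'=\alpha C_0e^{-\alpha t}\lambda_t^2$. By (\ref{qv}) and It\^o's formula, $\exp\big(m\int_0^te^{-\alpha u}\lambda_u\dd u-\lambda_tU_t\big)$ is a supermartingale. Therefore
\begin{equation}\label{lap}
E\big[e^{-\lambda\kappa W_N}\big]\le(1+C_0\lambda)^{-m/(\alpha C_0)} .
\end{equation}
Letting $\lambda\to\infty$ shows that $W_N>0$ a.s.

\step{2}{Coupling with independent sites}
Fix $r\in[0,T_N/3]$, let $\CG$ be the $\sigma$-field generated by the system up to time $r$, and put $A=V_r/N$. Let $\rho^A$ be the mean curve of $\CL^A$. Using extra randomness, choose $y_1(r),\dots,y_N(r)$ i.i.d.\ with law $\CL^A_r$ given $\CG$. For $t\ge r$ let $y_i$ be the site with input $c\rho^A(t)$ driven by $B_i$.

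Given $\CG$, the $y_i$ are independent with marginals $\CL^A_t$. Since $N\rho^A(t)\le Ce^{\alpha t}V_r$, a conditional variance bound gives
\begin{equation}\label{lln}
E\Big|\sum_i\phi(y_i(t))-N\la\CL^A_t,\phi\ra\Big|\le Ce^{\alpha t/2}\qquad\text{whenever }|\phi(x)|\le x .
\end{equation}
Put $\Delta_i=h(x_i)-h(y_i)$ and
\[
D(t)=e^{-\alpha t}E\sum_i|\Delta_i(t)|,\qquad g(t)=e^{-\alpha t}E\Big|\sum_i\Delta_i(t)\Big| .
\]
The inputs satisfy
\[
\sum_i|\theta_i-c\rho^A|\le c\Big|\sum_i(x_i-y_i)\Big|+c\Big|\sum_iy_i-N\rho^A\Big|+m .
\]
Sum Lemma \ref{L.two}(a) over $i$, apply Lemma \ref{L.red}(a) to the empirical distribution of the pairs $(x_i,y_i)$, and use (\ref{lln}). The result is
\begin{equation}\label{key}
D'\le c(g-D)+Ce^{-\alpha t/2}.
\end{equation}
We chose $A$ so that $g$ is small. Indeed, by (\ref{VW}), (\ref{LA}) and (\ref{lln}),
\begin{align*}
g(t)&\le E|V_t-V_r|+E\big|V_r-Ne^{-\alpha t}\la\CL^A_t,h\ra\big|+Ce^{-\alpha t/2}\\
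&\le C\big(e^{-\alpha r/2}+e^{\alpha t}/N\big).
\end{align*}
On $[r,2r]$ this is at most $Ce^{-\alpha r/2}$, because $e^{3\alpha r}\le N$. Also $D(r)\le2m/\alpha$. So Lemma \ref{L.red}(b) with $r'=2r$ gives
\begin{equation}\label{Dbound}
D(t)\le Ce^{-3\gamma r}\qquad\text{for all }t\ge2r .
\end{equation}

\step{3}{Conclusion}
We may assume that $\phi(0)=0$. Given $t$, take $r=(t\wedge T_N)/3$. Replace first $x_i$ by $y_i$, using (\ref{Dbound}). Then replace the sum by its conditional mean, using (\ref{lln}). Finally replace $A$ by $\kappa W_N/N$, using (\ref{LA}) and (\ref{VW}). This gives
\[
E\Big|\sum_i\phi(x_i(t))-N\la\CL_t^{\kappa W_N/N},\phi\ra\Big|\le Ce^{\alpha t}e^{-3\gamma r}.
\]
Since $\CL^{\kappa W_N/N}_t=\CL^\ast_{t-T_N+\alpha^{-1}\log W_N}$, this is (\ref{unif}). \qed

\subsection{Droplet formation: Proof of Theorem \ref{T}(a)}\label{ss.drop}

We measure time by the cumulative input, in both systems. On this clock the excursions of the droplet arrive as a Poisson process. The sites of the finite system reach a low level at an almost constant rate, and we match them with the excursions in order of arrival.

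\step{1}{The droplet on its own clock}
The right side of (\ref{drop}) is monotone in $Z$. Changing $Z$ to $Z'$ changes its mass at time $t$ by at most $C\int_0^tE|Z_r-Z'_r|\dd r$ in $L^1$, by Lemma \ref{L.exc}. So Picard iteration from $Z=0$ and Gronwall's lemma give a unique predictable solution with locally bounded mean.

Put $\Theta(t)=\int_0^t(m+cZ_r)\dd r$ and $\beta=\Theta^{-1}$. The points $(r,a,w)$ accepted in (\ref{drop}) have compensator $\mathrm{d}\Theta(r)\dd a\,\Q(\mathrm{d}w)$. Hence the points $(\Theta(r),a,w)$ have compensator $\mathrm{d}v\dd a\,\Q(\mathrm{d}w)$ in the time-changed filtration. A point process with a deterministic, continuous compensator is Poisson \cite[Theorem II.6.2]{IW}. So these points form a Poisson process $\Pi$ with that intensity, and
\begin{equation}\label{tc}
\gimel_t=\sum_{(v,a,w)\in\Pi}w(t-\beta(v))\,\delta_a,\qquad
v=m\beta(v)+c\sum_{(v',a',w')\in\Pi}I_{w'}\big(\beta(v)-\beta(v')\big).
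\end{equation}
The second equation is just $\Theta(\beta(v))=v$. Only points with $v'<v$ contribute to it, and $\sum_{v'\le v}I_{w'}(\infty)<\infty$ a.s.\ by Lemma \ref{L.exc}.

\begin{lemma}[Maximum principle]\label{L.max}
Let $\wt\beta$ be continuous and increasing. If it satisfies the second equation in (\ref{tc}) on $[0,\bar v]$ up to an error of at most $\eta$, then $|\wt\beta-\beta|\le\eta/m$ on $[0,\bar v]$.
\end{lemma}

\begin{proof}
Let $v$ maximise $\wt\beta-\beta$ on $[0,\bar v]$. Then $\wt\beta(v)-\wt\beta(v')\ge\beta(v)-\beta(v')$ for all $v'<v$. Each $I_{w'}$ is nondecreasing, so subtracting the two equations at $v$ gives $m(\wt\beta(v)-\beta(v))\le\eta$. The other sign is symmetric.
\end{proof}

\step{2}{Sites below a low level}
Put $\Theta_N(t)=\int_0^t(m+c\wh x(r))\dd r$. Its inverse $\beta_N$ is Lipschitz with constant $1/m$. For $\eta>0$ let $\tau_i^\eta$ be the time at which $x_i$ hits $\eta$, and put
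\[
K^\eta(t)=\#\{i:\tau_i^\eta\le t\},\qquad R^\eta(t)=\sum_ix_i(t)1_{\{t<\tau^\eta_i\}} .
\]

\begin{lemma}[Counting colonised sites]\label{L.low}
For all sufficiently small $\eta$, and all $N$ and $T$,
\begin{gather}
E\big[K^\eta(T)\Theta_N(T)\big]/N\le C_T(N\eta)^{-1/2},\label{KT}\\
E\sup_{t\le T}\Big(R^\eta(t)+|\eta K^\eta(t)-\Theta_N(t)|\Big)\le C_T\big(\eta^{1/4}+(N\eta)^{-1/2}\big).\label{low}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $\eta$. The process $Y(t)=\sum_ix_i(t\wedge\tau_i)=\eta K(t)+R(t)$ has drift $(m+c\wh x)(1-K/N)+O(R)$, and its quadratic variation grows at rate at most $d\cdot R$. By (\ref{VW}), $E[\wh x(t)^2]\le C_T$ for $t\le T$. Hence $\eta E[K(T)]\le E[Y(T)]\le C_T$. The Cauchy-Schwarz inequality and $K\le N$ now give (\ref{KT}).

For small $\eta$, the drift of $x_i^2$ before $\tau_i$ is at least $d\,x_i(1-x_i)-2cx_i^2\ge\frac d2x_i$. Therefore
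\[
\frac d2\,E\int_0^TR(t)\dd t\le E\sum_ix_i(T\wedge\tau_i)^2\le\eta E[Y(T)]\le C_T\eta .
\]
By Doob's inequality, $J=\sup_{t\le T}|Y(t)-\Theta_N(t)|$ thus satisfies $E[J]\le C_T(\eta^{1/2}+(N\eta)^{-1/2})$.

Since $K$ is nondecreasing, we have $R(t)\le R(t')+\Theta_N(t)-\Theta_N(t')+2J$ for $t'\le t\le T$, where all processes vanish at negative times. Averaging over $t'\in[t-\eta^{1/2},t]$ gives
\[
\sup_{t\le T}R(t)\le\eta^{-1/2}\int_0^TR(t)\dd t+\eta^{1/4}\,\|m+c\wh x\|_{L^2[0,T]}+2J .
\]
As $|\eta K-\Theta_N|\le R+J$, (\ref{low}) follows.
\end{proof}

\step{3}{Matching sites with excursions}
Take $N$ large, $\ve=N^{-1/2}$ and $\tau_i=\tau_i^\ve$. These times are finite, because before $\tau_i$ the drift of $x_i+(2c/d)x_i^2$ is at least $m/(2N)$. Let $z_i=0$ before $\tau_i$. From $\tau_i$ on, let $z_i$ be the site with input $0$, started at $\ve$ and driven by $B_i$. By comparison, $z_i\le x_i$.

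The continuous nonnegative process $\Gamma(t)=\sum_{i:\tau_i\le t}(x_i(t)-z_i(t))$ starts at $0$ and has drift at most $s\Gamma+K^\ve(m+c\wh x)/N$. Optional stopping gives
\[
P\Big(\sup_{t\le T}\Gamma(t)\ge\lambda\Big)\le\frac{e^{sT}}{\lambda N}\,E\big[K^\ve(T)\Theta_N(T)\big].
\]
Since $\sum_i(x_i-z_i)=R^\ve+\Gamma$, Lemma \ref{L.low} shows that
\begin{equation}\label{small}
\sup_{t\le T}\sum_i(x_i(t)-z_i(t))\to0,\qquad \sup_{t\le T}|\ve K^\ve(t)-\Theta_N(t)|\to0\qquad\text{in probability.}
\end{equation}

List the sites as $i_1,\dots,i_N$ in the order of the $\tau_i$, breaking ties by index. The martingales $\sum_i\int_0^t1_{\{i_k=i,\,u>\tau_i\}}\dd B_i(u)$, $k\le N$, are orthogonal, with quadratic variations $(t-\tau_{i_k})^+$. By Knight's theorem \cite[Theorem V.1.9]{RY}, they become independent Brownian motions when shifted by $\tau_{i_k}$. Hence the pairs $(a_{i_k},z_{i_k}(\tau_{i_k}+\cdot))$, $k\le N$, are i.i.d.\ with law $\mathrm{Leb}\otimes P^\ve$.

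On the other side, list the points of $\Pi$ with $H_\ve<\infty$ as $(v_k,a'_k,w_k)$, with $v_1<v_2<\cdots$. By (\ref{PY}) the pairs $(a'_k,w_k(H_\ve+\cdot))$ are also i.i.d.\ with law $\mathrm{Leb}\otimes P^\ve$. So we can construct all $N$-site systems, conditionally independent given $\CN$, in such a way that
\[
\big(a_{i_k},z_{i_k}(\tau_{i_k}+\cdot)\big)=\big(a'_k,w_k(H_\ve+\cdot)\big),\qquad k\le N .
\]
This is the probability space of Theorem \ref{T}. We say that the point $p=(v_k,a'_k,w_k)$ is \emph{matched} with the site $i_k$, and we write $\tau^N_p=\tau_{i_k}$ and $z_p^N=z_{i_k}$. For unmatched points we put $z^N_p=0$.

The $v_k$ form a Poisson process of rate $1/S(\ve)\sim1/\ve$. Hence for each $\bar v$
\begin{equation}\label{pois}
\sup\{|\ve k-v_k|:v_k\le\bar v\}\to0\qquad\text{in probability.}
\end{equation}

\step{4}{Convergence of each excursion}
It suffices to prove (a) along a further subsequence of any given subsequence. We may therefore assume that (\ref{small}) and (\ref{pois}) hold a.s.\ for all $T$ and $\bar v$, and argue pathwise.

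Fix $\bar v$ and let $N$ be large. If $v_k\le\bar v$, then $\ve k\le\bar v+1$, so that $k\le N$. As $\Theta_N(t)\ge mt$, (\ref{small}) also gives $\tau_{i_k}\le(\bar v+2)/m$. Applying (\ref{small}) at and just before $\tau_{i_k}$, we get $\Theta_N(\tau_{i_k})-v_k\to0$ uniformly in these $k$. Thus every fixed point $p=(v,a,w)$ is eventually matched, and
\begin{equation}\label{birth}
\Theta_N(\tau^N_p)\to v,\qquad \tau^N_p-\beta_N(v)\to0 .
\end{equation}
The matching preserves order, and the first coordinates of $\Pi$ are dense. So for large $N$, no point with first coordinate above $\bar v+1$ has been reached by time $\beta_N(\bar v)\le\bar v/m$. With (\ref{small}) we get, uniformly in $v\le\bar v$,
\[
v=\Theta_N(\beta_N(v))=m\beta_N(v)+c\sum_{p=(v',a',w'):\ v'\le\bar v+1}\ \int_0^{\beta_N(v)}z^N_p(t)\dd t+o(1).
\]
The integral belonging to $p$ differs from $I_{w'}(\beta_N(v)-\beta_N(v'))$ by at most
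\[
2H_\ve(w')+|\tau^N_p-\beta_N(v')|\longrightarrow0 .
\]
Both quantities are bounded by $I_{w'}(\infty)$, which is summable over these points. By dominated convergence, $\beta_N$ satisfies the second equation in (\ref{tc}) on $[0,\bar v]$ up to an error $o(1)$. Lemma \ref{L.max} gives $\beta_N\to\beta$ locally uniformly. With (\ref{birth}) we conclude that for every $p=(v,a,w)\in\Pi$,
\begin{equation}\label{each}
\tau_p^N\to\beta(v),\qquad \sup_t\big|z^N_p(t)-w(t-\beta(v))\big|\to0 .
\end{equation}

\step{5}{Summation}
Fix $T$ and a small $\eta$. Call a point \emph{large} if $\sup w\ge\eta/2$, and let $\gimel^{(\eta)}$ be the contribution of the large points to $\gimel$. Only finitely many of them have $v\le\Theta(T)+1$, so $\gimel^{(\eta)}$ is continuous in total variation. For large $N$, the other large points contribute nothing on $[0,T]$ in either system, by (\ref{each}) and the order of the matching.

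A site which is not matched with a large point has $z_i<\eta/2$. By (\ref{small}), for large $N$ all such sites stay below $\eta$ on $[0,T]$, so their total mass is at most $R^\eta$. Together with (\ref{small}) and (\ref{each}) this gives
\[
\sup_{t\le T}\|\gimel^N_t-\gimel^{(\eta)}_t\|\le\sup_{t\le T}R^\eta(t)+o(1).
\]
Fatou's lemma for the sum over the remaining points, and (\ref{each}), give
\[
\sup_{t\le T}\|\gimel_t-\gimel^{(\eta)}_t\|\le\liminf_N\ \sup_{t\le T}R^\eta(t).
\]
By (\ref{low}) and Fatou's lemma again, the last expression has mean at most $C_T\eta^{1/4}$. Letting $N\to\infty$ and then $\eta\to0$ proves the convergence in (a). It also shows that $\gimel$ is a locally uniform limit of continuous processes. \qed

\subsection{The relation between ${}^\ast\CW$ and $\CW^\ast$: Proof of Theorem \ref{T}(b)--(f)}\label{ss.end}

\step{1}{Before emergence: parts (b) and (c)}
Let $\phi$ be a polynomial with $\phi(0)=0$, and put $\psi(u)=e^{-\alpha u}\la\CL^\ast_u,\phi\ra$. Multiplied by $Ne^{-\alpha t}$, (\ref{unif}) reads
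\[
E\Big|e^{-\alpha t}\sum_i\phi(x_i(t))-W_N\,\psi\big(t-T_N+\alpha^{-1}\log W_N\big)\Big|\le C_\phi e^{-\gamma(t\wedge T_N)} .
\]
The function $\psi$ is bounded by (\ref{LA}), and tends to $\la\nu,\phi\ra$ at $-\infty$ by (\ref{shape}). The $W_N$ are bounded in $L^2$. So whenever $T_N-t_N\to\infty$,
\begin{equation}\label{pre}
\limsup_NE\Big|e^{-\alpha t_N}\sum_i\phi(x_i(t_N))-\la\nu,\phi\ra W_N\Big|\le C_\phi\limsup_Ne^{-\gamma t_N}.
\end{equation}

First take $\phi(x)=x$ and $t_N=t$ fixed. By (a) and (\ref{VW}), $\wh x(t)\to Z_t$ in $L^1$. Hence
\[
\limsup_NE|e^{-\alpha t}Z_t-W_N|\le Ce^{-\gamma t}.
\]
As $t$ is arbitrary, $(W_N)$ is a Cauchy sequence in $L^1$. We define $\CW$ as its limit. Then $E|e^{-\alpha t}Z_t-\CW|\le Ce^{-\gamma t}$, so $\CW^\ast=\CW$. The bounds (\ref{VW}) and (\ref{lap}) pass to the limit, and show that $E[\CW^2]<\infty$ and $\CW>0$ a.s.

It remains to show that $\CW$ is not constant. Given the $N$-site system up to time $1$, the conditional mean of $\kappa W_N$ is at least $U_1\ge\pi_1e^{-\alpha}\wh x(1)$. By Jensen's inequality and $L^1$-convergence,
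\[
E[(\kappa\CW-\lambda)^+]\ge E[(\pi_1e^{-\alpha}Z_1-\lambda)^+]\qquad\text{for every }\lambda .
\]
The variable $Z_1$ is unbounded, since the points with $u<m$ in (\ref{drop}) alone contribute a nontrivial Poisson sum. Hence $\CW$ is unbounded. This proves (b).

Now let $t_N\to\infty$ in (\ref{pre}). The choice $\phi(x)=x$ gives the first claim of (c). For a polynomial $f$, the choice $\phi(x)=xf(x)$ gives
\[
\la\wh\mu^N_{t_N},f\ra=\frac{E\sum_i\phi(x_i(t_N))}{E[\wh x(t_N)]}\longrightarrow\la\nu,\phi\ra=\la\wh\nu,f\ra .
\]
With Lemma \ref{L.exc} this proves (c).

\step{2}{Emergence and fixation: parts (d) and (e)}
By (\ref{unif}) and $W_N\to\CW$, we have $\Xi_N(T_N+t)\to\CL_t$ in probability for each $t$. The coefficients in (\ref{site}) and (\ref{model}) are bounded uniformly in $N$ and in time. By Kolmogorov's criterion, the processes $\la\Xi_N(T_N+\cdot),\phi\ra$, for polynomials $\phi$, are therefore tight in $C(\R,\R)$. So the convergence is locally uniform.

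The mean of $\CL_t$ is $\rho^\ast(t+\alpha^{-1}\log\CW)$. It is not constant, because $\rho^\ast$ is strictly increasing. Multiplied by $e^{-\alpha t}$, it tends to $\CW$ as $t\to-\infty$, by Proposition \ref{P.ent}(a). Thus ${}^\ast\CW=\CW=\CW^\ast$, and (d) is proved.

The drift of $\bar x$ is nonnegative, so $E[x_1(t)]=E[\bar x(t)]$ is nondecreasing in $t$. At time $T_N+t$ it converges to $E[\rho^\ast(t+\alpha^{-1}\log\CW)]$. This tends to $0$ as $t\to-\infty$ and to $1$ as $t\to\infty$, which gives (e).

\step{3}{Propagation of chaos: part (f)}
Use the coupling of Subsection \ref{ss.unif} with $r=T_N/3$. By exchangeability and (\ref{Dbound}), for fixed $t$ and large $N$,
\[
E|x_i(T_N+t)-y_i(T_N+t)|\le Ce^{\alpha t}N^{-\gamma/\alpha}.
\]
Given $\CG$, on the event $V_r>0$, the processes $y_i(T_N+\cdot)$ are independent copies of $y^\ast(\cdot+\alpha^{-1}\log(V_r/\kappa))$ on $[-2T_N/3,\infty)$. By (\ref{VW}), $V_r/\kappa\to\CW>0$ in probability. Hence the finite-dimensional distributions converge as claimed, and tightness follows as in Step 2. \qed

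\begin{remark}
By (\ref{shape}), the size-biased version of $\CL_t$ converges to $\wh\nu$ as $t\to-\infty$. So the Palm distribution at the entrance of the large time scale equals the one at the exit of the small time scale. The relation between these two distributions is raised as a question in a remark of \cite{DG11}.
\end{remark}

\begin{thebibliography}{BHKK}

\bibitem[BHKK]{BHKK} A.~D. Barbour, K. Hamza, H. Kaspi and F.~C. Klebaner, Escape from the boundary in Markov population processes, \emph{Adv. Appl. Probab.} 47 (2015), arXiv:1312.5788.

\bibitem[BR]{BR} A.~D. Barbour and G. Reinert, Approximating the epidemic curve, \emph{Electron. J. Probab.} 18 (2013), arXiv:1301.3288.

\bibitem[DG11]{DG11} D.~A. Dawson and A. Greven, Invasion by rare mutants in a spatial two-type Fisher-Wright system with selection, arXiv:1104.0253 (2011).

\bibitem[DG14]{DG14} D.~A. Dawson and A. Greven, \emph{Spatial Fleming-Viot Models with Selection and Mutation}, Lecture Notes in Math. 2092, Springer, 2014.

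\bibitem[E]{E} A. Eberle, Reflection couplings and contraction rates for diffusions, \emph{Probab. Theory Related Fields} 166 (2016), 851--886.

\bibitem[EK]{EK} S.~N. Ethier and T.~G. Kurtz, Convergence to Fleming-Viot processes in the weak atomic topology, \emph{Stochastic Process. Appl.} 54 (1994), 1--27.

\bibitem[F]{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem[H09]{H09} M. Hutzenthaler, The virgin island model, \emph{Electron. J. Probab.} 14 (2009), arXiv:0802.3145.

\bibitem[H12]{H12} M. Hutzenthaler, Interacting diffusions and trees of excursions: convergence and comparison, \emph{Electron. J. Probab.} 17 (2012), arXiv:1104.1060.

\bibitem[HP]{HP} M. Hutzenthaler and D. Pieper, Propagation of chaos and the many-demes limit for weakly interacting diffusions in the sparse regime, \emph{Ann. Appl. Probab.} 30 (2020), arXiv:1804.01034.

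\bibitem[IW]{IW} N. Ikeda and S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem[MMP]{MMP} P. Michel, S. Mischler and B. Perthame, General relative entropy inequality: an illustration on growth models, \emph{J. Math. Pures Appl.} 84 (2005), 1235--1260.

\bibitem[PY]{PY} J. Pitman and M. Yor, A decomposition of Bessel bridges, \emph{Z. Wahrsch. Verw. Gebiete} 59 (1982), 425--457.

\bibitem[RY]{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem[Se]{Se} T. Sellke, On the asymptotic distribution of the size of a stochastic epidemic, \emph{J. Appl. Probab.} 20 (1983), 390--394.

\bibitem[SS]{SS} T. Shiga and A. Shimizu, Infinite dimensional stochastic differential equations and their applications, \emph{J. Math. Kyoto Univ.} 20 (1980), 395--416.

\bibitem[Sz]{Sz} A.-S. Sznitman, Topics in propagation of chaos, in: Lecture Notes in Math. 1464, Springer, 1991, 165--251.

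\end{thebibliography}

\end{document}
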